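\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}
\title{Flatness and rigidity of flying saucers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53A20, 53A40, 53D10}

\begin{abstract}
A projective structure and two $1$-forms on a three-manifold $M$ induce a
$G_2$ contact structure on the configuration space $C$ of a flying saucer. We
show that two such structures are locally isomorphic if and only if the
underlying data agree, up to diffeomorphism and an explicit gauge freedom.
Unless the structures are flat, every isomorphism comes from~$M$. In particular
we find all data for which $C$ is flat, with no compatibility assumed. They
depend on an arbitrary function of three variables and need not be projectively
flat, which corrects and extends a criterion of Eastwood and Nurowski. We also
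determine which $G_2$ contact structures arise from saucers.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $M$ be a smooth oriented three-manifold. By {\em data\/} on $M$ we shall
mean
\begin{equation}\label{data}\begin{array}{ll}
\bullet&\mbox{a projective structure }[\nabla],\\
\bullet&\mbox{a $1$-form $\phi$ of projective weight $2$},\\
\bullet&\mbox{a $1$-form $\psi$ of projective weight $1$},
\end{array}\end{equation}
subject only to $\phi\wedge\psi$ being nowhere zero. Write $\pi:C\to M$ for the
bundle of tangent $2$-planes on which $\phi$ and $\psi$ are independent.
Eastwood and Nurowski~\cite{EN} regard these planes as positions of a flying
saucer and use the data to place a twisted cubic in each projectivised contact
hyperplane of~$C$. The result is a {\em $G_2$ contact structure}. (Their planes
are oriented, but the cubic does not depend on this orientation.) The structure
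is called {\em flat\/} if it is locally isomorphic to Engel's model~\cite{E},
whose symmetry algebra is the split form of~$G_2$. We ask how much of the data
can be recovered from~$C$.

The flat case is the subject of \cite[Theorem~3]{EN}. Assuming
$\nabla_{(a}\phi_{b)}=0$, it asserts that $C$ is flat precisely when
\begin{equation}\label{old}
W_{ab}{}^c{}_d=0,\qquad(\nabla_a\theta^b)_\circ=0,\qquad
\psi_{[a}\nabla_{b]}\psi_c=0,\end{equation}
where $W$ is the projective Weyl curvature,
$\theta^a=\epsilon^{abc}\phi_b\psi_c$, and $\circ$ denotes the trace-free part.
Subsequently, Moy~\cite{M} and Eastwood and Moy~\cite{EM} extended the
construction to Legendrean contact structures, showed that the extended
construction locally yields every $G_2$ contact structure, and calculated its
harmonic curvature. That calculation expresses flatness as a system of
differential equations. Here, for data on~$M$, we integrate the system and go
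on to treat the curved case.

Section~\ref{structure} recalls the construction and records its curvature.
Section~\ref{gauge} finds all changes of data that leave the cubics untouched.
Besides the rescalings in~\cite{EN} there is a {\em shear}, which alters the
projective structure. In Section~\ref{flat} we prove that $C$ is flat if and
only if the data are locally gauge equivalent to those giving Engel's model.
The conditions (\ref{old}) are sufficient for this, but the first and third
turn out not to be necessary. They should be replaced by a single equation
relating their left hand sides. Section~\ref{rigid} contains our main result,
Theorem~\ref{main}: whether or not it is flat, the $G_2$ contact structure
locally determines the data up to gauge. Section~\ref{image} gives a test for
whether an arbitrary $G_2$ contact structure comes from data on a
three-manifold. Everything is smooth, and no regularity of the curvature is
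assumed.

\section{The $G_2$ contact structure on $C$}\label{structure}
On a five-manifold with contact distribution $H=\ker\omega^0$, call a co-frame
$\omega^0,\dots,\omega^4$ {\em adapted\/} if
\begin{equation}\label{adapted}
d\omega^0=\omega^1\wedge\omega^4-3\,\omega^2\wedge\omega^3\bmod\omega^0.
\end{equation}
If $X_1,\dots,X_4$ is the dual frame of~$H$, then the twisted cubics
\begin{equation}\label{cubic}
u\longmapsto[N(u)],\qquad N(u)=X_1-uX_2+u^2X_3-u^3X_4,\end{equation}
for $u\in\R\cup\{\infty\}$, constitute a $G_2$ contact structure. Locally they
all have this form. Treating $u$ as a constant and writing $N'=dN/du$, set
\begin{equation}\label{K}
K(u)=\sum_{k=0}^7K_ku^k
=(d\omega^4+3u\,d\omega^3+3u^2d\omega^2+u^3d\omega^1)(N,-N').\end{equation}
This is the {\em harmonic curvature}. We shall use two facts about it, for
which see \cite[Appendix]{EN} or \cite[\S4.1]{The}. As a binary septic on the
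cubic, it is independent of the co-frame up to a non-zero factor. It vanishes
identically if and only if the structure is flat. (Our $K_k$ is the coefficient
$\psi_{7-k}$ of~\cite{EN}. Since $d\omega^0(N,N')=0$, adding multiples of
$\omega^0$ to $\omega^1,\dots,\omega^4$ has no effect on it.)

Now suppose that we have data on~$M$. Choose a positive volume form
$\epsilon$, thereby trivialising the weights, and let $\nabla$ be the
torsion-free connection in the projective class with $\nabla\epsilon=0$.
Replacing $\epsilon$ by $\Omega^4\epsilon$ multiplies a quantity of weight $w$
by~$\Omega^w$. Locally write $\epsilon=\phi\wedge\psi\wedge\chi$ and let
$A,B,\theta$ be the frame dual to $\phi,\psi,\chi$. The points of $C$ are the
kernels of
$$\omega^0=\chi-p\phi-q\psi,\qquad(p,q)\in\R^2,$$
and this is a contact form on~$C$. The vectors
$$e_1=A+p\theta\qquad e_2=B+q\theta\qquad e_3=\theta$$
are dual to $\phi,\psi,\omega^0$, so $\omega^0=\epsilon(e_1,e_2,\,\cdot\,)$. Put
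$$F_{ij}=(\nabla_{e_i}\phi)(e_j),\quad G_{ij}=(\nabla_{e_i}\psi)(e_j),\quad
f_{ij}=(\nabla_{e_i}\chi)(e_j)-pF_{ij}-qG_{ij}.$$
The projective structure splits $H$ as $P\oplus V$, where $V$ is vertical for
$\pi$ and $P$ is given by parallel transport of a plane in its own directions
\cite[Theorem~2]{EN}. Thus $P$ and $V$ are spanned, respectively, by
$$X_i=e_i+f_{i1}\partial_p+f_{i2}\partial_q\enskip(i=1,2)\quad\mbox{and}\quad
X_3=-3\partial_q,\enskip X_4=\partial_p.$$
The forms
\begin{equation}\label{coframe}\begin{array}{ll}
\omega^1=\phi\qquad&\omega^3=-\frac13(dq-f_{12}\phi-f_{22}\psi)\\[4pt]
\omega^2=\psi&\omega^4=dp-f_{11}\phi-f_{21}\psi\end{array}\end{equation}
are dual to these and satisfy~(\ref{adapted}). The resulting cubics
(\ref{cubic}) are those of~\cite[\S4]{EN}, with signs as in the proof of
\cite[Theorem~3]{EN}. Notice that ${\mathbb{P}}(V)$ is tangent to the cubic at
$\ell=[X_4]$, the point $u=\infty$. In the language of Manno, Nurowski, and
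Sagerschnig~\cite{MNS}, the line field $\ell$ is an integrable marking.

\begin{thm}\label{curvature}
For arbitrary data on~$M$,
\begin{equation}\label{quartic}
K(u)=-2F_{22}u^4+4(F_{12}-G_{22})u^3+12G_{12}u^2-(R_2+6G_{11})u+R_1,
\end{equation}
where $R_j=\omega^0(W(e_1,e_2)e_j)$. In particular, $\ell$ is a root of the
septic of multiplicity at least three. Moreover,
\begin{equation}\label{extras}
R_1=d\omega^4(X_1,X_2),\enskip R_2=-3\,d\omega^3(X_1,X_2),\enskip
K_4=-6\,d\omega^3(X_2,X_4).\end{equation}
\end{thm}

We claim no novelty for this theorem, since the curvature is calculated more
generally, by spinor methods, in~\cite{EM,M}. A direct proof in our notation is
given in the Appendix.

\medskip{\bf Remarks.}\quad The coefficients in (\ref{quartic}) are polynomial
in~$(p,q)$. Hence, if an open set $U\subseteq C$ is flat, then so is
$\pi^{-1}(\pi(U))$. Also, $\partial_pK_3=4F_{32}$ and
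$\partial_qK_4=-2(F_{23}+F_{32})$, so
\begin{equation}\label{frobenius}
(\partial_pK_3+\partial_qK_4)\,\epsilon=-2\,\phi\wedge d\phi.\end{equation}
It is suggested in \cite[\S5]{EN} that the flat contact projective structure
cannot give a flat~$C$. From (\ref{frobenius}) we see that no contact form
$\phi$ can do so, whatever $[\nabla]$ and $\psi$ may be.

\section{The gauge freedom on $M$}\label{gauge}
Replacing $\phi$ by $h\phi$, for a nowhere vanishing function~$h$, replaces
$N(u)$ by $h^{-1}N(hu)$. Replacing $(\epsilon,\psi)$ by
$(\Omega^4\epsilon,\Omega\psi)$ replaces it by $N(u/\Omega)$. This is the
freedom observed in~\cite{EN}. It shows that the cubics depend neither on the
choice of~$\epsilon$, nor on the scale of~$\phi$, nor on the sign of~$\psi$.

For a density $\xi$ of weight~$-1$, define the {\em shear\/} by $\xi$ to be the
change of data
\begin{equation}\label{shear}
\hat\phi=\phi\qquad\hat\psi=\psi+\xi\phi\qquad
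\widehat\nabla_aY^c=\nabla_aY^c-Q_{ab}Y^b\theta^c,\end{equation}
where
$$Q_{ab}=6\xi\,\psi_a\psi_b+6\xi^2\phi_{(a}\psi_{b)}+2\xi^3\phi_a\phi_b.$$
The tensor $Q_{ab}\theta^c$ has weight zero and is trace-free, so the new
projective structure is well defined and $\widehat\nabla\epsilon=0$. As
symmetric tensors, $\phi\,Q=2(\hat\psi^3-\psi^3)$, so shears compose by adding
their parameters. We shall say that two sets of data are {\em gauge
equivalent\/} if they differ by a rescaling of~$\phi$, a shear, and possibly a
change in the sign of~$\psi$. None of these changes the direction of~$\theta$,
and so none changes the manifold~$C$.

\begin{thm}\label{gauge_thm}
Gauge equivalent data induce the same $G_2$ contact structure. Conversely, if
two sets of data on $M$ induce the same structure near some plane at $x\in M$,
then they are gauge equivalent near~$x$. In the converse, it need not be
assumed that they use the same orientation of~$M$.
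\end{thm}
\begin{proof}
After a shear, the horizontal lifts of $e_1$ and $e_2$ become
$$X_1+2\xi^3\partial_p+3\xi^2\partial_q\quad\mbox{and}\quad
X_2+3\xi^2\partial_p+6\xi\,\partial_q.$$
Also $\hat e_1=e_1-\xi e_2$, $\hat e_2=e_2$, $\hat p=p-\xi q$, and
$\hat q=q$. Therefore
$$\begin{array}{ll}
\hat X_1=X_1-\xi X_2+\xi^2X_3-\xi^3X_4\qquad&\hat X_3=X_3-3\xi X_4\\[3pt]
\hat X_2=X_2-2\xi X_3+3\xi^2X_4&\hat X_4=X_4,\end{array}$$
which says that $\hat N(u)=N(\xi+u)$. So the cubic is unchanged.

For the converse, distinguish the second set of data by hats. A tangent line to
a twisted cubic touches it only once, so $\hat\ell=\ell$. The Levi-orthogonal
of $\ell$ is $H\cap\ker\phi$. Hence $\hat\phi$ annihilates $e_2=B+q\theta$ for
an interval of values of~$q$, and these vectors span $\ker\phi$. We may
therefore take $\hat\phi=\phi$ and $\hat\epsilon=\pm\epsilon$. The two
parameterisations of the cubic agree at $\infty$ and satisfy
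$\phi(N)=\phi(\hat N)=1$, so
\begin{equation}\label{affine}\hat N(u)=N(\xi+\tau u)\end{equation}
for some functions $\xi$ and $\tau\neq0$, defined locally on~$C$. From
(\ref{adapted}) we obtain $\hat\omega^0=\tau^{-3}\omega^0$, whereas
$\hat\omega^0=\hat\epsilon(\hat e_1,\hat e_2,\,\cdot\,)=\pm\tau\omega^0$. Thus
$\hat\epsilon=\epsilon$ and $\tau=\pm1$. Changing the sign of $\hat\psi$ if
need be, we have $\tau=1$. Then $\hat e_2=e_2$, so $\hat\psi-\psi$ annihilates
$e_2$ and is a multiple of~$\phi$. Evaluating on $\hat e_1=e_1-\xi e_2$ shows
that the multiple is~$\xi$, which is therefore a function on~$M$.

After a shear we may now suppose that $\hat\psi=\psi$ and $\hat N=N$, whence
$\hat P=P$. If $\Gamma$ is the difference of the two connections, this means
that $\Gamma(Y,Y)\in\Pi$ whenever $Y\in\Pi$, for an open set of planes~$\Pi$.
Turning $\Pi$ about $Y$ gives $\Gamma(Y,Y)\wedge Y=0$ for an open set of
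vectors, and hence for all vectors. The connections thus have the same
unparameterised geodesics.
\end{proof}

Geometrically, a shear slides the tangent line ${\mathbb{P}}(P)$ along the
cubic from $u=0$ to $u=\xi$. The coefficients of $Q$ are classical: they
parameterise Cartan's involutive pair of equations with $G_2$ symmetry, which
The~\cite{The} identifies with the family of tangent lines to Engel's cubics.

\section{The flat structures on $C$}\label{flat}
By {\em Engel's data\/} we shall mean $\R^3$ with its usual connection and
volume form, together with $\phi=dx$ and $\psi=dy$. Our convention for
curvature is $(\nabla_a\nabla_b-\nabla_b\nabla_a)Y^c=R_{ab}{}^c{}_dY^d$. With
$R_{bd}=R_{ab}{}^a{}_d$, we then have
$W_{ab}{}^c{}_d=R_{ab}{}^c{}_d-\delta_{[a}{}^cR_{b]d}$.

\begin{thm}\label{flat_thm}
For arbitrary data \eqref{data}, the following are equivalent.
\begin{itemize}
\item[(i)] The $G_2$ contact structure on $C$ is flat.
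\item[(ii)] The data are locally gauge equivalent to Engel's. Explicitly, there
are local co\"ordinates and a function $\xi(x,y,z)$ so that, for
$\epsilon=dx\wedge dy\wedge dz$, the form $\phi$ is a multiple of~$dx$, the
form $\psi$ is $dy+\xi\,dx$, and the geodesic equations are
\begin{equation}\label{geodesics}
\ddot x=0\qquad\ddot y=0\qquad
\ddot z=2\xi^3\dot x^2+6\xi^2\dot x\dot y+6\xi\,\dot y^2.\end{equation}
\item[(iii)] Locally, $\phi$ may be rescaled so that
\begin{equation}\label{first_order}
\nabla_{(a}\phi_{b)}=0\qquad(\nabla_a\theta^b)_\circ=0\end{equation}
and
\begin{equation}\label{weyl}
W_{ab}{}^c{}_d
=12\big(\kappa_{ab}\theta^c+\delta_{[a}{}^c\kappa_{b]e}\theta^e\big)\psi_d.
\end{equation}
Here $\kappa_{ab}$ is defined by
$\psi_{[a}\nabla_{b]}\psi_c=\kappa_{ab}\phi_c$, its existence being a
consequence of~\eqref{first_order}.
\end{itemize}
\end{thm}

Before proving this theorem, let us compare it with~(\ref{old}).

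\medskip{\bf Example.}\quad Take $\xi=x$, so that $\phi=dx$ and
$\psi=dy+x\,dx$, with geodesics
$$\ddot x=\ddot y=0\qquad\ddot z=2x^3\dot x^2+6x^2\dot x\dot y+6x\,\dot y^2.$$
By Theorem~\ref{gauge_thm}, the cubics are exactly Engel's. The form $\phi$ is
parallel, so these data are of the kind allowed in~\cite{EN}. However
$G_{11}=1$ and so, by~(\ref{quartic}), $R_2=-6$. Thus neither
$\psi_{[a}\nabla_{b]}\psi_c$ nor $W_{ab}{}^c{}_d$ vanishes anywhere. The
necessity asserted in \cite[Theorem~3]{EN} therefore fails. (The proof given
there starts from a projectively flat connection.)

\medskip{\bf Remarks.}\quad The equation $\nabla_{(a}\phi_{b)}=0$ fixes the
scale of $\phi$ up to a constant. So if it is assumed, as in~\cite{EN}, no
rescaling is needed in~(iii). For flat~$C$, equation (\ref{weyl}) shows that
$W=0$ if and only if $\kappa=0$. Hence (\ref{old}) describes exactly those
flat examples that happen to be projectively flat. In terms of~(ii), they are
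the ones with $\xi_z=0$ and $\xi_x=\xi\xi_y$, which are the equations
encountered in~\cite{EN}. In general, $\xi$ satisfies no equation at all.

\medskip\noindent{\em Proof of Theorem~\ref{flat_thm}.}\enskip
Suppose (ii) holds and take $\phi=dx$. Then $\phi$ and $\theta=\partial_z$ are
parallel and $\nabla_a\psi_b=(\nabla_a\xi)\phi_b$, so
$\kappa_{ab}=\psi_{[a}\nabla_{b]}\xi$. The Christoffel symbols are
$-Q_{ab}\theta^c$, where $Q$ is the quadratic form in~(\ref{geodesics}). Since
$Q_{ab}\theta^b=0$ and $\partial Q_{ab}/\partial\xi=6\psi_a\psi_b$, we find
$R_{ab}{}^c{}_d=12\kappa_{ab}\theta^c\psi_d$. Removing the trace
gives~(\ref{weyl}), and (iii) follows.

Suppose (iii) holds. Since $\nabla\epsilon=0$, we always have
\begin{equation}\label{trace}F_{i1}+G_{i2}+f_{i3}=0.\end{equation}
By (\ref{first_order}), $F$ is skew and
$f_{i3}=-\omega^0(\nabla_{e_i}\theta)=0$ for $i=1,2$. Hence $F_{22}=0$,
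$G_{12}=0$, and $G_{22}=F_{12}$. The vanishing of $G_{12}$ for all $(p,q)$ says
that $\nabla\psi$ vanishes on $\ker\psi\otimes\ker\phi$, which is to say that
$\kappa_{ab}$ exists. Now $\kappa_{ab}e_1^ae_2^b=-\frac12G_{11}$, so
(\ref{weyl}) gives $R_1=0$ and $R_2=-6G_{11}$. Thus $K=0$, which is~(i).

Finally, suppose (i) holds. By (\ref{frobenius}), locally $\phi$ is a multiple
of $dx$ for some function~$x$. Choose $y$ with $\theta(y)=0$ and
$dx\wedge dy\neq0$. After adjusting the sign of $y$, the form $\psi$ is a
positive multiple of $dy$ modulo~$dx$. By choosing $\epsilon$ suitably,
rescaling~$\phi$, shearing, and then choosing~$z$, we arrange that
\begin{equation}\label{normal}
\phi=dx\qquad\psi=dy\qquad\chi=dz\qquad\epsilon=dx\wedge dy\wedge dz.
\end{equation}
In terms of Christoffel symbols, $F=-\Gamma^x$ and $G=-\Gamma^y$. The
identities $F_{22}=G_{12}=F_{12}-G_{22}=0$ in $(p,q)$ say that the only
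components of $\Gamma^x$ and $\Gamma^y$ that can be non-zero are
$$\Gamma^x_{xx}=n\qquad\Gamma^x_{xy}=\Gamma^y_{yy}=m\qquad\Gamma^y_{xx}=k.$$
From $\nabla\epsilon=0$ we get $\Gamma^z_{xz}=-n$, $\Gamma^z_{yz}=-2m$, and
$\Gamma^z_{zz}=0$. Writing $-\alpha,-\beta,-\gamma$ for
$\Gamma^z_{xx},\Gamma^z_{xy},\Gamma^z_{yy}$, we have
$$f_{11}=3np+kq+\alpha,\quad f_{12}=f_{21}=3mp+nq+\beta,\quad
f_{22}=5mq+\gamma.$$
By (\ref{coframe}) and~(\ref{extras}), the remaining equations $K_0=K_1=0$ read
\begin{equation}\label{remaining}
X_2f_{11}-X_1f_{12}=0\qquad X_2f_{12}-X_1f_{22}=6k,\end{equation}
where
$$X_1=\partial_x+p\,\partial_z+f_{11}\partial_p+f_{12}\partial_q\qquad
X_2=\partial_y+q\,\partial_z+f_{12}\partial_p+f_{22}\partial_q.$$
The coefficient of $q^2$ in the first equation, and those of $pq$ and $q^2$ in
the second, give $k_z=m_z=n_z=0$. So geodesics with $\dot x\neq0$ project onto
the solutions of an ordinary differential equation in the plane, namely
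\begin{equation}\label{ode}y''=m\,(y')^2+n\,y'-k.\end{equation}
This family of plane curves is gauge invariant, since a shear alters only
$\Gamma^z$. We may replace $(x,y)$ by any co\"ordinates $(X(x),Y(x,y))$ with
$Y_y>0$ and restore~(\ref{normal}). All the equations above then hold again,
with the new $k,m,n$ obtained by rewriting (\ref{ode}) in the new
co\"ordinates. We do this three times.

Firstly, solving $Y_{yy}+mY_y=0$ makes $m=0$. The coefficient of $p$ in the
first equation of (\ref{remaining}), and that of $q$ in the second, now give
$3n_y=\beta_z$ and $n_y=-\beta_z$. Hence $n$ depends only on~$x$.

Secondly, solving $X''=nX'$ makes $m=n=0$. Then (\ref{remaining}) becomes
\begin{equation}\label{last}
\beta_z=\gamma_z=0,\quad\alpha_z=-k_y,\quad
\alpha_y-\beta_x+k\gamma=0,\quad\beta_y-\gamma_x=6k.\end{equation}
Applying $\partial_z$ to $\alpha_y-\beta_x+k\gamma=0$ shows that $k_{yy}=0$.
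So (\ref{ode}) is a linear equation.

Thirdly, let $y_0$ be a solution of this equation and let $y_1>0$ and $y_2$ be
independent solutions of its homogeneous part. The co\"ordinates $X=y_2/y_1$
and $Y=(y-y_0)/y_1$ straighten all solutions, making $k=m=n=0$. Now
(\ref{last}) says that $(\alpha,\beta,\gamma)=(w_{xx},w_{xy},w_{yy})$ for some
function $w(x,y)$. Replacing $z$ by $z-w$ preserves (\ref{normal}) and removes
the remaining Christoffel symbols. We have reached Engel's data using only
shears and rescalings, and undoing these gives~(ii).\hfill$\square$

\section{Recovering the geometry on $M$}\label{rigid}
Call two germs of data {\em equivalent\/} if some diffeomorphism makes them
gauge equivalent. By Theorem~\ref{gauge_thm}, such an equivalence lifts to an
isomorphism of $G_2$ contact structures. A general isomorphism, however, is a
contact transformation and might mix the position of the saucer with its
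attitude. This does happen in Engel's model, whose symmetries act transitively
on the points of the cubics. It happens nowhere else.

\begin{thm}\label{main}
Suppose $M$ and $\tilde M$ carry data \eqref{data}, and that
$\Phi:U\to\tilde U$ is an isomorphism of $G_2$ contact structures between
connected open subsets of $C$ and~$\tilde C$. Then, for every $c\in U$, the
germs of the data at $\pi(c)$ and $\tilde\pi(\Phi(c))$ are equivalent. If $U$ is
not flat then, near every point of~$U$, the mapping $\Phi$ is itself the lift
of an equivalence.
\end{thm}
\begin{proof}
If $U$ is flat, both germs are equivalent to Engel's by Theorem~\ref{flat_thm}
and the remarks following Theorem~\ref{curvature}. So suppose that $K$ is
non-zero somewhere in~$U$, and use $\Phi$ to identify $U$ with~$\tilde U$. It
suffices to show that $\ell=\tilde\ell$. For then $V=\tilde V$ and $\Phi$
locally descends to a diffeomorphism of three-manifolds. Since $\Phi$
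preserves~$H$, it is the induced mapping on planes, and Theorem~\ref{gauge_thm}
applies.

Let $O\subseteq U$ be the open set where $\ell\neq\tilde\ell$. On $O$ we may
write $\tilde\ell=[N(r)]$ for a smooth function~$r$. By Theorem~\ref{curvature}
for~$\tilde M$, it is a root of $K(u)$ of multiplicity at least three. The
first two steps below show that $O$ is flat, and the third that it is empty.

\smallskip{\bf Step 1}\enskip{\em Near a point of $O$ at which $K\neq0$, the
function $r$ is pulled back from~$M$.}

Restrict to one fibre of~$\pi$. Then $K\in\R[p,q,u]$ has degree at most four
in~$u$. For an open set of $(p,q)$, the polynomials $K,K',K''$ in $u$ have a
common root. By B\'ezout's identity they cannot be coprime over the field
$\R(p,q)$. So $K$ has an irreducible factor of multiplicity at least three,
necessarily linear in~$u$. By Gauss's lemma,
$$K=(\lambda u+\mu)^3(\rho u+\sigma),\qquad
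\lambda,\mu,\rho,\sigma\in\R[p,q],\quad\lambda\neq0.$$
The leading coefficient of $K$ in $u$ is $K_4$ or~$K_3$. It is divisible
by~$\lambda^3$ and, by~(\ref{quartic}), has degree at most two in $(p,q)$. Thus
$\lambda$ is constant. We may take $\lambda=1$, and then $r=-\mu$ is a
polynomial.

Each of $\omega^0$, $e_1\wedge e_2$, $e_1$, and $e_2$ has degree one
in~$(p,q)$. So (\ref{quartic}) has degree at most three in $(p,q)$, and its
cubic terms come only from
$$R_1-uR_2=\omega^0\big(W(e_1,e_2)(e_1-ue_2)\big).$$
They therefore have the form $(p-uq)\,w(p,q)$ for a quadratic form~$w$. If $r$
were not constant, it would have degree one, with linear part $r_1\neq0$ say,
and $\rho,\sigma$ would be constants. Comparing cubic terms would give
$$pw=-\sigma r_1^3\qquad qw=\rho r_1^3.$$
But then $(\rho p+\sigma q)r_1^3=0$, so $\rho=\sigma=0$ and $K=0$. Hence $r$ is
constant on the fibre.

\smallskip{\bf Step 2}\enskip{\em The curvature vanishes on~$O$.}

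Suppose not, and work near a point of $O$ at which $K\neq0$. By Step~1 we may
shear the data on $M$ so that $r=0$, that is to say $P=\tilde V$. Likewise, we
may shear the data on $\tilde M$ so that $\tilde P=V$. The two
parameterisations of the cubic now differ by a M\"obius transformation
exchanging $0$ and~$\infty$, so $\tilde X_i$ is a multiple of~$X_{5-i}$. In
particular, $\omega^3$ is a multiple of $\tilde\omega^2$ on~$H$.

Now $\tilde\omega^2=\tilde\psi$ is pulled back from~$\tilde M$, and $X_2$ is
vertical for~$\tilde\pi$. Hence
$$\tilde\omega^2([X_2,X_4])=-d\tilde\omega^2(X_2,X_4)=0.$$
By (\ref{adapted}), the bracket $[X_2,X_4]$ lies in~$H$. So (\ref{extras})
gives $K_4=6\,\omega^3([X_2,X_4])=0$, and $\ell$ is a root of multiplicity at
least four. By symmetry, so is~$\tilde\ell$. A non-zero septic cannot have two
distinct such roots.

\smallskip{\bf Step 3}\enskip{\em The set $O$ is empty.}

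For real-analytic data this is now immediate. In the smooth case we must rule
out that $\ell$ and $\tilde\ell$ separate on entering a flat region. We use the
following standard facts~\cite[\S1.5, \S3.1, \S4.2.8]{CS}. A $G_2$ contact
structure has a canonical Cartan connection $\varpi$ on a principal bundle
${\mathcal{G}}\to U$, with values in the Lie algebra
$\g=\g_{-2}\oplus\dots\oplus\g_2$ of a connected group~$G$. Over a flat open
set there are local diffeomorphisms $\delta$ from ${\mathcal{G}}$ to $G$ that
pull back the Maurer--Cartan form to~$\varpi$. They are unique up to left
translation, and they take infinitesimal symmetries to right-invariant vector
fields.

Fix an inner product on $\g_{-1}$ and identify $\g_{-2}$ with~$\R$. By means
of~$\varpi$, the line fields $\ell$ and $\tilde\ell$ are represented by smooth
functions $v$ and $\tilde v$ from ${\mathcal{G}}$ to the unit sphere
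in~$\g_{-1}$, defined up to sign. Engel's structure has the symmetries
$S=\partial_z$ and $T=x\,\partial_z+\partial_p$, and its line field $\ell$ is
spanned by
$$\omega^0(S)\,T-\omega^0(T)\,S=\partial_p.$$
So Theorem~\ref{flat_thm} shows that, locally over any flat open set, $v$ is a
non-zero multiple of $\nu\circ\delta$, where
\begin{equation}\label{nu}
\nu(g)=(\Ad_{g^{-1}}S)_{-2}\,(\Ad_{g^{-1}}T)_{-1}
-(\Ad_{g^{-1}}T)_{-2}\,(\Ad_{g^{-1}}S)_{-1}\end{equation}
for suitable $S,T\in\g$. The function $\nu$ is real-analytic on the whole
of~$G$. In particular, $v$ is real-analytic in the charts~$\delta$. The same
applies to~$\tilde v$.

Let $Z\subseteq U$ be the closed set on which $\ell$ and $\tilde\ell$ agree to
infinite order. Its complement lies in the closure of~$O$ and is therefore flat
by Step~2. Hence $Z$ is not empty. If $O$ is not empty either, there is a
smooth path that starts in $O$ at $t=0$ and first meets $Z$ at $t=1$. Lift it
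to a path $\zeta:[0,1]\to{\mathcal{G}}$ and solve
$g^{-1}\dot g=\varpi(\dot\zeta)$ for $g:[0,1]\to G$. For $t<1$, let $\delta_t$
be the germ of flat chart taking $\zeta(t)$ to~$g(t)$. These germs continue one
another along the path.

Choose $\nu$ and $\tilde\nu$ of the form (\ref{nu}) to represent $v$ and
$\tilde v$ in the chart~$\delta_0$. Then $\nu\wedge\tilde\nu\neq0$ at~$g(0)$.
By analytic continuation, the identities $v\wedge(\nu\circ\delta_t)=0$ and
$\tilde v\wedge(\tilde\nu\circ\delta_t)=0$ hold near $\zeta(t)$ for all $t<1$.
Therefore
$$(\nu\wedge\tilde\nu)\circ\delta_t
=\langle\nu\circ\delta_t,v\rangle\,
\langle\tilde\nu\circ\delta_t,\tilde v\rangle\;v\wedge\tilde v.$$
Differentiate this any number of times along the vector fields
$\varpi^{-1}(Y)$ for $Y\in\g$, which $\delta_t$ takes to left-invariant fields.
Then evaluate at $\zeta(t)$ and let $t\to1$. The derivatives of $\nu$ and
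$\tilde\nu$ remain bounded because $g(t)\to g(1)$, as do those of $v$
and~$\tilde v$, whilst $v\wedge\tilde v$ vanishes to infinite order
at~$\zeta(1)$. So $\nu\wedge\tilde\nu$ vanishes to infinite order at~$g(1)$.
Being real-analytic, it vanishes on~$G$, which is a contradiction.
\end{proof}

Applying Theorem~\ref{main} to local flows, we see that the infinitesimal
symmetries of a non-flat germ of $C$ are exactly the lifts of those vector
fields on $M$ whose flows preserve the data up to gauge. The theorem also
settles the question, raised in~\cite[\S5]{EN}, of what geometry on $M$
underlies the structure on~$C$. It is the gauge equivalence class of the data.
This class does not single out a projective structure.

\section{The $G_2$ contact structures that arise}\label{image}
Now let $C$ be any $G_2$ contact manifold and let $\ell$ be a smooth choice of
point on each cubic. Write $V\subset H$ for the tangent plane to the cone
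along~$\ell$, and $\ell^\perp\subset H$ for the Levi-orthogonal of~$\ell$. We
work locally and attempt to construct data for which $V$ is the vertical
bundle. There are four conditions, each of which allows us to state the next.

\smallskip{\bf Condition 1}\enskip{\em $V$ is integrable.}

Let $\pi:C\to M$ be the projection to its leaf space. By
\cite[Theorem~1]{EN}, we may regard $C$ as an open set of tangent planes
to~$M$.

\smallskip{\bf Condition 2}\enskip{\em The distribution
$D=\ell^\perp+[V,\ell^\perp]$ has rank four and $[V,D]\subseteq D$.}

Then $D=\ker\phi$ for some $1$-form $\phi$ on~$M$. By (\ref{adapted}), $D$ is
not contained in~$H$, so $D\cap H=\ell^\perp$. Choose a volume form $\epsilon$
on $M$ and an adapted co-frame with $\ell=[X_4]$ and $\phi(X_1)=1$. The
remaining freedom in $N$ is~(\ref{affine}), which multiplies $\omega^0$ by
$\tau^{-3}$ and $\epsilon(X_1,X_2,\,\cdot\,)$ by~$\tau$. Both forms have
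kernel~$H$. So, changing the sign of $\epsilon$ if necessary, we may make them
equal. This determines $X_2$ modulo~$V$, up to sign.

\smallskip{\bf Condition 3}\enskip{\em $[X_4,X_2]$ lies in $V$ and
$[V,[X_3,X_2]]\subseteq V$.}

Then $\theta=-\frac13\pi_*[X_3,X_2]$ is a vector field on~$M$, with
$\phi(\theta)=0$ and $\omega^0(\theta)=1$. Along a fibre of~$\pi$, the vector
$e_2=\pi_*X_2$ satisfies $X_4e_2=0$ and $X_3e_2=-3\theta$, so it is constant
modulo~$\theta$. Hence there is a $1$-form $\psi$ on $M$ with $\psi(\theta)=0$
and $\psi(e_2)=1$, unique up to adding multiples of~$\phi$. Use the function
$\xi$ in (\ref{affine}) to arrange that $\psi(X_1)=0$, and let $P$ be the span
of $X_1$ and~$X_2$. Then $H=P\oplus V$ is a Legendrean splitting. Its harmonic
curvature consists of the obstructions to integrability of $P$ and~$V$,
together with a binary quartic.

\smallskip{\bf Condition 4}\enskip{\em This binary quartic vanishes.}

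\begin{thm}\label{image_thm}
The pair $(C,\ell)$ is locally induced by data on a three-manifold if and only
if Conditions 1--4 hold. Whether they hold is independent of the choices made
in stating them.
\end{thm}
\begin{proof}
We use the known fact that a Legendrean splitting $P\oplus V$, with $V$
integrable, locally comes from a projective structure on the leaf space of $V$
if and only if its binary quartic vanishes (see \cite{C} or
\cite[\S4.4.2]{CS}, building on Takeuchi~\cite{T}).

If the conditions hold for some choices, we thus have a projective structure
inducing~$P$, together with $\epsilon$, $\phi$, and~$\psi$. Orient $M$
by~$\epsilon$. The frame $X_1,X_2$ of $P$ is dual to $\phi,\psi$, we have
$\omega^0=\epsilon(X_1,X_2,\,\cdot\,)$, and $X_3,X_4\in V$ are then determined
by~(\ref{adapted}). So this is the frame of~\S\ref{structure}.

Conversely, suppose that $(C,\ell)$ is induced by data. In the frame
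of~\S\ref{structure} we have $[X_4,X_2]=0$ and $[X_3,X_2]=-3\theta$ modulo~$V$,
for any choice of $\epsilon$ and any scale of~$\phi$. Up to sign, these
relations are unaffected by (\ref{affine}) with $\tau=\pm1$. Conditions 1--3
follow. Any choice of $\psi$ made above is obtained from the given one by a
gauge transformation, and $P$ is then the horizontal bundle of the transformed
projective structure. Condition~4 follows.
\end{proof}

Where the curvature is non-zero, $\ell$ must be a root of the septic of
multiplicity at least three, so there are at most two candidates at each point.
By Theorem~\ref{main}, at most one line field passes the test on any connected
open set that is not flat.

\section*{Appendix: harmonic curvature of a flying saucer}
Here we prove Theorem~\ref{curvature}. For the moment, define $R_1$ and $R_2$
by~(\ref{extras}). Differentiating (\ref{coframe}) gives, modulo~$\omega^0$,
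\begin{align*}
d\omega^1&=(F_{12}-F_{21})\,\omega^1\wedge\omega^2\\
d\omega^2&=(G_{12}-G_{21})\,\omega^1\wedge\omega^2\\
-3\,d\omega^3&=R_2\,\omega^1\wedge\omega^2+\textstyle\sum_{i=1}^2
\omega^i\wedge(\partial_pf_{i2}\,\omega^4-3\,\partial_qf_{i2}\,\omega^3)\\
d\omega^4&=R_1\,\omega^1\wedge\omega^2+\textstyle\sum_{i=1}^2
\omega^i\wedge(\partial_pf_{i1}\,\omega^4-3\,\partial_qf_{i1}\,\omega^3).
\end{align*}
With $X_{ij}=X_i\wedge X_j$, we also have
$$-N\wedge N'=X_{12}-2uX_{13}+u^2(3X_{14}+X_{23})-2u^3X_{24}+u^4X_{34}.$$
Substituting into~(\ref{K}), we find that $K_7=K_6=K_5=0$ and
\begin{align*}
K_4&=-6\,d\omega^3(X_2,X_4)=2\,\partial_pf_{22}\\
K_3&=F_{12}-F_{21}-3\,\partial_pf_{12}-2\,\partial_pf_{21}
+3\,\partial_qf_{22}\\
K_2&=3(G_{12}-G_{21})-6\,\partial_qf_{12}-3\,\partial_qf_{21}
+3\,\partial_pf_{11}\\
K_1&=-R_2+6\,\partial_qf_{11}\\
K_0&=R_1.
\end{align*}
The definition of $f_{ij}$ shows that
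$$\partial_pf_{ij}=-F_{ij}+\delta_{i1}f_{3j}+\delta_{j1}f_{i3}\qquad
\partial_qf_{ij}=-G_{ij}+\delta_{i2}f_{3j}+\delta_{j2}f_{i3}.$$
Hence $K_4=-2F_{22}$ and $K_1=-R_2-6G_{11}$ and, using~(\ref{trace}),
\begin{align*}
K_3&=4F_{12}+F_{21}-3G_{22}+f_{23}=4(F_{12}-G_{22})\\
K_2&=9G_{12}-3F_{11}-3f_{13}=12G_{12}.
\end{align*}

It remains to identify~$R_j$. Regard $\omega^0$ as a section $\eta$ of
$\pi^*T^*M$ and give this bundle the pull-back connection. By~(\ref{coframe}),
$$\langle\nabla\eta,e_1\rangle=-\omega^4\qquad
\langle\nabla\eta,e_2\rangle=3\,\omega^3.$$
Take exterior derivatives and evaluate on $(X_1,X_2)$. For $i,j\in\{1,2\}$, the
covector $\nabla_{X_i}\eta$ is a multiple of~$\eta$, and consequently
$\langle\eta,\nabla_{X_i}e_j\rangle=0$. So the terms involving $\nabla e_j$
drop out and only the curvature remains, giving
$R_j=\langle\eta,R(e_1,e_2)e_j\rangle$. Finally, $(R-W)(e_1,e_2)e_j$ lies in
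the span of $e_1$ and~$e_2$, which $\eta$ annihilates. We may therefore replace
$R$ by~$W$.\hfill$\square$

\end{document}
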